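\documentclass[twocolumn,prapplied,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=red]{hyperref}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fo}{\mathcal{F}^{\mathrm{opt}}}
\newcommand{\sg}{\hat{\sigma}}

\begin{document}
\title{Ultimate Precision of a Discrete-Variable Sensor of Quantum Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupling that lets a sensor measure a quantum reservoir also decoheres the sensor. A sensor-reservoir bound state is known to make the error fall with the encoding time $t$, but only above a coupling threshold and only at the shot-noise scaling in the number $N$ of two-level systems. We show that reversibly loading the bound state gives the Heisenberg scaling $(Nt)^{-1}$ at every coupling strength, with a control amplitude independent of $N$ and $t$. We also derive a bound obeyed by all adaptive protocols under the exact non-Markovian dynamics. Together these results fix the optimal long-time error within a factor of four for reservoirs with a spectral gap. The factor tends to one at weak coupling. For the coupling constant of an Ohmic-family reservoir, our scheme is exactly optimal over a finite range of couplings. We further prove that the Heisenberg scaling is attainable if and only if the spectrum has a gap and $t$ grows at least as $\ln N$.
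\end{abstract}

\maketitle

\section{Introduction}
Entanglement can reduce the error of a measurement with $N$ probes from the shot-noise limit (SNL) $N^{-1/2}$ to the Heisenberg limit (HL) $N^{-1}$~\cite{Degen,GLM}. Under unitary encoding the error also falls as $t^{-1}$ with the encoding time. Decoherence usually removes both advantages. For Markovian noise, it is known exactly when control can restore them~\cite{DCS,Zhou}. Beyond that setting, there are sufficient conditions for restoring them in Hamiltonian estimation~\cite{Mann,Shravan}, and bounds based on quantum combs~\cite{Kurdzialek} or pseudomodes~\cite{Das}. Measuring a quantum reservoir poses a special difficulty, because decoupling the sensor from the noise also removes the signal.

The quantity of interest in a reservoir is its spectral density. Early probes lost their information about it at long times~\cite{Benedetti,Tamascelli}. Wu, Peng, Bai, and An~\cite{WPBA} showed that $N$ two-level systems (TLSs) reach an error proportional to $N^{-1/2}t^{-1}$ once the coupling is strong enough to form a bound state. They also found that a large Greenberger-Horne-Zeilinger (GHZ) state does worse than a product state. Squeezed oscillators improve the prefactor but keep the SNL scaling~\cite{WBA,Sha}. Floquet bound states restore the HL when the unknown is the TLS frequency~\cite{BaiAn}, by suppressing the dressing that carries the information about the reservoir. Within a Markovian description, Sekatski and Perarnau-Llobet~\cite{SPL} bounded all controlled protocols and obtained $N^{-1}t^{-1/2}$ with a collective coupling. They pointed out the usefulness of the Lamb shift and asked whether some reservoirs could evade their $t^{-1/2}$ law. To our knowledge, neither the attainability of $(Nt)^{-1}$ nor the ultimate precision has been established for the sensor of Ref.~\cite{WPBA}.

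In this work, we address both problems for the same sensor-reservoir Hamiltonian, without the Born or Markov approximation. We construct an exactly solvable pulse that moves an excitation from a memory qubit into a dressed state and back. It attains the error $(Nt)^{-1}$ on both sides of the coupling threshold of Ref.~\cite{WPBA}. We then bound every protocol, including those with error correction, by the sensitivity of the Lamb shift inside the spectral gap. The bound shows that the scaling of our scheme is optimal and, at weak coupling, that its prefactor is too. It also identifies two requirements that no control can remove: a spectral gap, and an encoding time of order $\ln N$.

\section{Quantum parameter estimation with control}
The error of an unbiased estimate of $\theta$ from $\upsilon$ copies of $\rho_\theta$ obeys $\delta\theta\geq(\upsilon\F_\theta)^{-1/2}$, where $\F_\theta$ is the quantum Fisher information (QFI)~\cite{BC}. A prime denotes $\partial_\theta$ throughout. We use two standard inequalities,
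\begin{equation}\label{two}
|\mathrm{Tr}(\hat O\rho'_\theta)|\leq\sqrt{\F_\theta}\leq2\|\Psi'_\theta+iz\Psi_\theta\|.
\end{equation}
The first holds for every observable with $\|\hat O\|\leq1$. The second holds for every purification $\Psi_\theta$ of $\rho_\theta$ and every real $z$~\cite{FI,Escher}.

A protocol consists of an initial state of the $N$ TLSs and any number of noiseless ancillas, together with a bounded control Hamiltonian $\hat H_c(u)$ acting jointly on them for $0\leq u\leq t$. Instantaneous gates are also allowed. Intermediate measurements, feedback, and error correction are included, since they can be performed coherently on ancillas. As usual in local estimation, a protocol may be designed for a working point $\theta_0$, and it is held fixed when differentiating. We write $\Fo_\theta$ for the supremum of the final QFI of the TLSs and ancillas over all protocols. The HL means $\Fo_\theta\propto N^2t^2$.

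\section{Heisenberg-limited sensing of a dissipative reservoir}
We add the control to the Hamiltonian of Ref.~\cite{WPBA} ($\hbar=1$):
\begin{eqnarray}
\hat H&=&\hat H_c(u)+\sum_{l=1}^N\Big\{\omega_0\sg_l^\dag\sg_l+\int d\omega\big[\omega\hat b_{l\omega}^\dag\hat b_{l\omega}\nonumber\\
&&+\sqrt{J(\omega)}\,(\sg_l^\dag\hat b_{l\omega}+\text{H.c.})\big]\Big\}.\label{Ham}
\end{eqnarray}
Here $\sg_l=|g\rangle\langle e|_l$. The reservoirs start in the vacuum and cannot be measured or controlled. The parameter $\theta$ enters only through the spectral density $J$. The correlation function and the Lamb shift are
\begin{eqnarray}
\nu(x)&=&\int J(\omega)e^{-i\omega x}d\omega,\\
\Delta(E)&=&\mathrm{Im}\int_0^\infty\!\nu(x)e^{iEx}dx=\mathcal P\!\int\frac{J(\omega)d\omega}{E-\omega}.
\end{eqnarray}
We call $\mathcal G=\{\omega\in\mathbb R:J(\omega)=0\}$ the gap and its complement the band.

We make three assumptions. (i) The gap is independent of $\theta$ and is the closure of its interior; it may be empty. (ii) $\sqrt J$ is differentiable in $\theta$ as an element of $L^2$, the function $J'^2/J$ is bounded, and $0<\mathcal I\equiv\int d\omega\,J'^2/J<\infty$. (iii) $\|\nu\|_1$ and $\|\nu'\|_1$ are finite, where $\|\nu\|_1=\int_0^\infty|\nu|dx$. It follows that $J$ and $\Delta'$ are continuous and vanish at infinity. Our main example is the Ohmic family, $J=\eta\omega^s\omega_c^{1-s}e^{-\omega/\omega_c}$ for $\omega>0$. It has $\mathcal G=(-\infty,0]$ and $\nu(x)=\eta\omega_c^2\Gamma(s+1)(1+i\omega_cx)^{-s-1}$. The assumptions hold for $\theta=\eta$, $\omega_c$, or $s$, and for every $s>0$.

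A bound state at an energy $E$ inside the gap has the excited-state population
\begin{equation}
Z(E)=\Big[1+\int\frac{J(\omega)d\omega}{(\omega-E)^2}\Big]^{-1}.
\end{equation}
Without control its energy solves $E_b=\omega_0+\Delta(E_b)$, so that $E_b'=Z\Delta'(E_b)$. For the Ohmic family it exists when $\omega_0<\eta\omega_c\Gamma(s)$. The long-time, large-$N$ results of Ref.~\cite{WPBA} for the product and GHZ states are then
\begin{equation}\label{old}
\F^{\rm unc}_\theta\simeq NZ^2E_b'^2t^2,\qquad \F^{\rm GHZ}_\theta\simeq\frac{2NZ'^2}{1-Z^2}.
\end{equation}
Below the threshold both tend to zero. The GHZ state fails because sudden preparation and readout multiply its coherence by $Z^N$. In frequency estimation this is cured by making $1-Z=O(1/N)$~\cite{BaiAn}. Here the Cauchy-Schwarz inequality gives $E_b'^2\leq\mathcal IZ(1-Z)$, so such a bound state yields only $N^2E_b'^2t^2=O(Nt^2)$. The dressing must stay finite during the encoding and be undone afterwards.

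To do this, we give each TLS a memory qubit with $\hat m_l=|0\rangle\langle1|_l$ and apply
\begin{equation}
\hat H_c(u)=\sum_l[\Omega(u)\sg_l^\dag\hat m_l+\text{H.c.}].
\end{equation}
The memories start in $(|0\rangle^{\otimes N}+|1\rangle^{\otimes N})/\sqrt2$ and the TLSs in $|g\rangle^{\otimes N}$. The first branch is stationary. In the second, let $a(u)$ and $c(u)$ be the amplitudes for the excitation of one site to be in the memory and in the TLS. They obey $i\dot a=\Omega^*c$ and $\Omega a=\Theta$, where
\begin{equation}\label{Theta}
\Theta(u)=i\dot c(u)-\omega_0c(u)+i\int_0^u\nu(u-v)c(v)dv.
\end{equation}
Following the inverse method used for shaping and storing single photons~\cite{Vasilev,Shen}, we prescribe $c$ and solve for $\Omega$.

Choose any $E$ at a distance $\delta_E>0$ from the band, and set
\begin{equation}\label{wave}
c(u)=\sqrt W\,w(u)e^{-iEu}.
\end{equation}
The window $w$ is the indicator function of $[0,t-\tau]$ convolved $n\geq2$ times with the uniform probability density on $[0,\tau_0]$. It rises from $0$ to $1$ in the time $\tau=n\tau_0\leq t/2$ and returns to $0$ at time $t$. We require
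\begin{equation}\label{cond}
q\equiv\frac{2}{\delta_E\tau_0}\leq\frac12,\qquad W\Big(1+\frac{5q}{2}\Big)^2<Z(E).
\end{equation}
Any $W<Z(E)$ is allowed if $\tau_0$ is large enough. Appendix~\ref{appA} gives the pulse that produces Eq.~\eqref{wave} exactly. Its amplitude is bounded independently of $n$ and $t$. It leaves the excitation in the reservoir with probability at most $4q^{2n}$.

We finally measure the parity $\hat O=\bigotimes_l(e^{-i\varphi}\hat m_l+\text{H.c.})$~\cite{Bollinger}, which needs only single-qubit measurements. The result is (see Appendix~\ref{appA})
\begin{eqnarray}
\sqrt{\F_\theta}&\geq&NW(1-4q^{2n})^{N/2}\big[(t-2\tau)|\Delta'(E)|-\epsilon_t\big]\nonumber\\
&&-Ntq^n\sqrt{\mathcal I},\label{finite}
\end{eqnarray}
where $\epsilon_t=\int_0^\infty\min(x,t)|\nu'(x)|dx=o(t)$. Take $n=\lceil\ln(Nt/\tau_0)/\ln(1/q)\rceil$. Then $(1-4q^{2n})^{N/2}\to1$ as $t\to\infty$, the last term stays bounded, and $\tau=O(\ln Nt)$. The HL therefore holds as soon as $t\geq C(1+\ln N)$, with $C$ independent of $N$.

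Below, the long-time limit means $t\to\infty$ with any $N=N(t)$ such that $(\ln N)/t\to0$. In this limit,
\begin{equation}\label{HL}
\F_\theta\geq[1-o(1)]\,W^2\Delta'(E)^2N^2t^2 .
\end{equation}
At $E=E_b$ and $W\to Z$ this is $N^2E_b'^2t^2$, which exceeds $\F_\theta^{\rm unc}$ in Eq.~\eqref{old} by the factor $N/Z^2$. Moreover, $E$ is now a free choice and $\omega_0$ has dropped out. Equation~\eqref{HL} thus also holds when the uncontrolled system has no bound state.

To optimize over $E$, let $\osc$ of a real function be the length of the smallest closed interval containing its values and zero. Define
\begin{equation}\label{dD}
d_\theta=\osc_{E\in\mathrm{int}\,\mathcal G}Z(E)\Delta'(E),\qquad D_\theta=\osc_{E\in\mathcal G}\Delta'(E).
\end{equation}
If $\Delta'$ has one sign in the gap, Eq.~\eqref{HL} approaches $d_\theta^2N^2t^2$. If it changes sign, this value is approached by loading the two GHZ branches at different energies. When $Z$ is small, a strong drive can instead impose the waveform \eqref{wave} on the TLS dipole with any $W<1/4$, which gives $D_\theta^2N^2t^2/16$. Both variants are derived in Appendix~\ref{appA}.

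\section{Ultimate sensitivity and its thresholds}
We now bound all protocols. The phase of the coupling to each reservoir mode has no effect on the sensor, so we may give it any $\theta$ dependence in Eq.~\eqref{two}. This is the purification freedom of Refs.~\cite{FI,Escher}, used here frequency by frequency. We describe it by a real bounded function $\beta(\omega)$ with compact support inside the band, and define
\begin{gather}
f=\frac{J'/2+i\beta}{\sqrt J},\qquad k=\Delta'+2\pi\beta,\label{fk}\\
\mu(x)=\int f\sqrt J\,e^{-i\omega x}d\omega,\qquad \mu_j=\int_0^tx^j|\mu(x)|dx,\nonumber
\end{gather}
with $f=0$ in the gap. For every such $\beta$, every $N$, and every $t$, we find (see Appendix~\ref{appB})
\begin{gather}
\sqrt{\Fo_\theta}\leq Nt\,\min\big\{\osc_{\mathbb R}k,\;4\mu_0\big\}+\mathcal R,\label{master}\\
\mathcal R^2=8\pi Nt\sup_\omega|f|^2+32N^2t\,(\|\nu'\|_1+2\mu_0)\mu_1.\nonumber
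\end{gather}
The function $\beta$ can cancel $\Delta'$ in the band but not in the gap. Physically, a TLS oscillating at a band frequency radiates, and the radiation limits the accumulation of phase. Three choices of $\beta$, worked out in Appendix~\ref{appB}, give Eqs.~\eqref{sandwich}, \eqref{gapless}, and \eqref{logN} below.

The first choice gives $\sqrt{\Fo_\theta}\leq[D_\theta+o(1)]Nt$ as $t\to\infty$, uniformly in $N$. Combining it with our schemes, we obtain in the long-time limit
\begin{equation}\label{sandwich}
\max\Big\{d_\theta,\frac{D_\theta}{4}\Big\}-o(1)\leq\frac{\sqrt{\Fo_\theta}}{Nt}\leq D_\theta+o(1).
\end{equation}
A nonempty gap implies $D_\theta>0$, because the Cauchy transform of $J'\neq0$ cannot vanish on an interval of the gap. The optimal error is then determined within a factor of four at every coupling strength. As the overall coupling tends to zero, $Z(E)\to1$ for each $E$ inside the gap. Hence $d_\theta/D_\theta\to1$, and the two sides of Eq.~\eqref{sandwich} meet.

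For the Ohmic family, $|\partial_\eta\Delta|$ and $|\partial_{\omega_c}\Delta|$ take their largest values in the gap at $E=0$, and
\begin{equation}
D_\eta=\omega_c\Gamma(s),\qquad D_{\omega_c}=\eta\Gamma(s).
\end{equation}
As an example, take $s=1$ and $\eta=0.1$, as in Ref.~\cite{WPBA}. With $x=-E/\omega_c$ and the exponential integral $\mathrm E_1$,
\begin{equation}\label{s1}
Z|\partial_\eta\Delta|=\frac{\omega_c[1-xe^x\mathrm E_1(x)]}{1+\eta[(1+x)e^x\mathrm E_1(x)-1]}.
\end{equation}
At $x=0.03$ this exceeds $0.74\omega_c$, while no protocol can exceed $D_\eta=\omega_c$.

For $\theta=\eta$ the remaining factor can be removed at finite coupling. Equation~\eqref{master} ignores the fact that a TLS must give up excited-state population in order to dress itself. Appendix~\ref{appC} includes this constraint for arbitrary numbers of reservoir excitations. It shows that for each $s>0$ there is an $\eta_0(s)>0$ such that, for all $0<\eta\leq\eta_0(s)$, the long-time limit is exactly
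\begin{equation}\label{exact}
\lim\frac{\Fo_\eta}{N^2t^2}=d_\eta^2=\sup_{E<0}\Big[\frac{Z(E)\Delta(E)}{\eta}\Big]^2.
\end{equation}
In this range, no protocol outperforms a GHZ state loaded into the best single bound state. Our estimates give $\eta_0(1)\geq0.01$ and are not optimized.

The second choice of $\beta$ shows that the gap is necessary. If $J>0$ on the whole real axis, then $D_\theta=0$ and the HL is excluded. More precisely, for all $N$ and $t$,
\begin{equation}\label{gapless}
\Fo_\theta\leq\frac{2Nt}{\pi}\sup_\omega\frac{\Delta'(\omega)^2+\pi^2J'(\omega)^2}{J(\omega)}.
\end{equation}
This has the form of the Markovian bounds~\cite{DCS,SPL} with the decay rate $2\pi J(\omega)$, but it holds for any coupling, memory time, and control speed. Consider the Lorentzian $J=\gamma b^2/\{2\pi[(\omega-\omega_r)^2+b^2]\}$, for which $\Delta-i\pi J=\gamma b/[2(\omega-\omega_r+ib)]$. Equation~\eqref{gapless} gives $\Fo_\gamma\leq Nt/\gamma$ for every width $b$. A long memory alone therefore does not improve the scaling.

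The third choice shows that the logarithmic encoding time is necessary. For every $\varepsilon>0$ there are constants $C_1$ and $C_2$, independent of $N$ and $t$, such that
\begin{equation}\label{logN}
\sqrt{\Fo_\theta}\leq\varepsilon Nt+C_1e^{C_2t}\sqrt{Nt}.
\end{equation}
Suppose that $\sqrt{\Fo_\theta}\geq2\varepsilon Nt$, with $t$ bounded away from zero. Then $t\geq(\ln N)/(2C_2)-O(1)$. Together with Eq.~\eqref{finite}, this places the threshold for the HL at an encoding time of order $\ln N$.

\section{Discussion and conclusions}
Our pulse is designed at a working point, but it remains effective over a whole interference fringe. A mismatch $\delta\theta$ changes the state of each site by at most $t\|\sqrt{J_{\theta_0+\delta\theta}}-\sqrt{J_{\theta_0}}\|_{L^2}\simeq t\sqrt{\mathcal I}|\delta\theta|/2$. For $|\delta\theta|=O(1/Nt)$, the total leakage probability is thus $O(1/N)$.

The results assume noiseless ancillas, zero temperature, and one unknown parameter. As in Ref.~\cite{WPBA}, we take the excitation-conserving coupling in Eq.~\eqref{Ham} as exact. This is appropriate when frequencies are measured from a band edge, as in the photonic-crystal~\cite{LiuHouck} and matter-wave~\cite{Krinner} experiments in which bound states were observed. Counter-rotating terms are not covered. Outside the range of Eq.~\eqref{exact}, the exact prefactor within the interval \eqref{sandwich} remains open.

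In summary, reversible loading of a bound state raises the QFI of a TLS sensor of a quantum reservoir from order $Nt^2$ to order $N^2t^2$ and removes the coupling threshold. No adaptive protocol has a better scaling, and the best prefactor is set by the Lamb shift in the spectral gap. The HL is attainable exactly when such a gap exists and the encoding time is at least of order $\ln N$.

\appendix
\begin{widetext}
\section{Derivation of the attainable QFI}\label{appA}
We first construct the pulse. For a given $c$, the reservoir amplitude is $c_\omega(u)=-i\sqrt J\int_0^ue^{-i\omega(u-v)}c(v)dv$. Its population $n_R=\int|c_\omega|^2d\omega$ obeys $\dot n_R=2\,\mathrm{Re}[c^*(u)\int_0^u\nu(u-v)c(v)dv]$. Define
\begin{equation}\label{pulse}
|a|^2=1-|c|^2-n_R,\qquad \arg a(u)=-\int_0^u\frac{\mathrm{Re}(\Theta^*c)}{|a|^2}dv,\qquad \Omega=\frac{\Theta}{a}.
\end{equation}
By Eq.~\eqref{Theta}, $d|a|^2/du=2\,\mathrm{Im}(\Theta^*c)$. Hence $a^*\dot a=-i\Theta^*c$, which is $i\dot a=\Omega^*c$. Equation~\eqref{pulse} thus solves the Schr\"odinger equation with $a(0)=1$, provided that $|a|^2$ stays positive.

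The window satisfies $0\leq w\leq1$ and $|\dot w|\leq1/\tau_0$, and the total variation of $\dot w$ is at most $4/\tau_0$. For $\omega$ in the band, two integrations by parts give $|\int_0^ue^{i(\omega-E)v}w(v)dv|\leq(1+5q/2)/|\omega-E|$. Therefore
\begin{equation}
|a|^2\geq a_{\min}^2\equiv1-\frac{W(1+5q/2)^2}{Z(E)}>0,\qquad|\Omega|\leq\frac{\tau_0^{-1}+|\omega_0-E|+\|\nu\|_1}{a_{\min}}.
\end{equation}
Let $\tilde c(\omega)=\int_0^te^{i\omega u}c(u)du$. Each convolution multiplies it by a factor of modulus at most $2/(|\omega-E|\tau_0)\leq q$ in the band. Hence
\begin{equation}\label{leak}
|\tilde c(\omega)|\leq\frac{2\sqrt W q^n}{|\omega-E|},\qquad L\equiv n_R(t)\leq4q^{2n}W(Z^{-1}-1)\leq4q^{2n}.
\end{equation}
Since $c(t)=0$, the return amplitude $A=a(t)$ has $|A|^2=1-L$.

Next we differentiate $A$ at fixed pulse. Let $\psi(u)$ be the state of one site and $\hat U(t,u)$ its propagator. In the single-excitation sector $\|\hat H'\|=\sqrt{\mathcal I}/2$, and
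\begin{equation}
A'=-i\int_0^t\langle\psi(0)|\hat U(t,u)\hat H'|\psi(u)\rangle du .
\end{equation}
The vector $\psi(0)-A^*\psi(t)$ has norm $\sqrt L$. It follows that
\begin{equation}\label{Phi}
|A'+iA\Phi|\leq\frac t2\sqrt{L\mathcal I},\qquad\Phi\equiv\int_0^t\langle\psi|\hat H'|\psi\rangle du=\mathrm{Im}\int_0^tdu\int_0^udv\,c^*(u)\nu'(u-v)c(v).
\end{equation}
In terms of $\Pi(x)=\int w(v+x)w(v)dv$, we have $\Phi=W\,\mathrm{Im}\int_0^\infty\nu'(x)e^{iEx}\Pi(x)dx$. Because $w$ has total variation $2$, we have $0\leq\Pi(0)-\Pi(x)=\frac12\int[w(v+x)-w(v)]^2dv\leq\min(x,t)$. Thus
\begin{equation}\label{Phi2}
|\Phi-W\Pi(0)\Delta'(E)|\leq W\epsilon_t,\qquad t-2\tau\leq\Pi(0)\leq t.
\end{equation}
Dominated convergence gives $\epsilon_t=o(t)$. The parity signal is $\langle\hat O\rangle=\mathrm{Re}(e^{-iN\varphi}A^N)$. With the best $\varphi$, Eq.~\eqref{two} yields $\sqrt{\F_\theta}\geq N|A|^{N-1}|A'|$. Inserting Eqs.~\eqref{leak}, \eqref{Phi}, and \eqref{Phi2} proves Eq.~\eqref{finite}.

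To use two energies, add a label qubit to each site. Prepare the labels in the GHZ state and all memories in $|1\rangle$. Conditioned on the label $j=0,1$, apply the pulse for $(E_j,W_j)$. Measure the parity of the labels multiplied by the projector onto $|1\rangle^{\otimes N}$ of the memories. The above argument applies with $A$ replaced by $A_0^*A_1$ and $\Phi$ by $\Phi_1-\Phi_0$. The long-time prefactor is $|W_1\Delta'(E_1)-W_0\Delta'(E_0)|$, whose supremum over $0\leq W_j<Z(E_j)$ is $d_\theta$.

The strong-drive variant combines Zeno confinement~\cite{Facchi} with the conditional displacement used in geometric phase gates~\cite{Leibfried}. It needs the labels but not the memories. Let $c_j$ be waveforms of the form \eqref{wave} with $0\leq W_j<1/4$. Set $\hat R_j(u)=\exp[\alpha_j(u)(e^{-iE_ju}\sg^\dag-\text{H.c.})]$, where $2\alpha_j=\arcsin(2\sqrt{W_j}w)$. Then $\langle g|\hat R_j^\dag\sg\hat R_j|g\rangle=c_j$. Conditioned on the label, choose the total TLS Hamiltonian
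\begin{equation}
i(\partial_u\hat R_j)\hat R_j^\dag+\Lambda\hat R_j|e\rangle\langle e|\hat R_j^\dag .
\end{equation}
In the interaction picture, the off-diagonal elements of $\sg$ carry the factors $e^{\pm i\Lambda u}$. At fixed $t$, every Dyson term containing one of them vanishes as $\Lambda\to\infty$, by the Riemann-Lebesgue lemma. The $r$th order and its $\theta$ derivative are bounded by $\mathrm{const}^r/\sqrt{r!}$ uniformly in $\Lambda$. The state and its derivative therefore converge to those of a reservoir driven by the classical source $c_j$. The limiting state is $A_j\exp(-i\int\sqrt J\,\tilde c_j\hat b_\omega^\dag d\omega)|\mathrm{vac}\rangle$, where $\ln A_j=-\int_0^tdu\int_0^udv\,c_j^*(u)\nu(u-v)c_j(v)$. The label coherence per site is the overlap $A=A_0^*A_1\exp(\int J\tilde c_0^*\tilde c_1d\omega)$. By the bound on $\tilde c$ in Eq.~\eqref{leak},
\begin{equation}
|A|=e^{-\frac12\int J|\tilde c_1-\tilde c_0|^2d\omega}=1-O(q^{2n}),\qquad\mathrm{Im}(A'/A)=\Phi_0-\Phi_1+O(q^{2n}).
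\end{equation}
The label parity again gives the prefactor $|W_1\Delta'(E_1)-W_0\Delta'(E_0)|$. Its supremum is now $D_\theta/4$.

\section{Derivation of the upper bounds}\label{appB}
Fix a protocol, and let $\Psi_0$ be its purified initial state, including the reservoir vacuum. The $r$th Dyson term in the coupling contains at most $r$ bosons and has norm at most $[2Nt\sqrt{\nu(0)}]^r/\sqrt{r!}$. This justifies termwise differentiation and the use of field operators below.

Replace the coefficient $\sqrt J$ of $\sg_l^\dag\hat b_{l\omega}$ by $\sqrt{J_\theta}\exp[i(\theta-\theta_0)\beta/J_{\theta_0}]$. This is a unitary rephasing of the reservoir modes that preserves the vacuum and the free Hamiltonian. It leaves the state of the TLSs and ancillas unchanged. At $\theta_0$ we now have $\hat H'=\sum_l\sg_l^\dag\int f\hat b_{l\omega}d\omega+\text{H.c.}$ In the Heisenberg picture, Eq.~\eqref{two} reads $\sqrt{\F_\theta}\leq2\|(\hat G-z)\Psi_0\|$ with $\hat G=\int_0^t\hat H'(u)du$.

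Whatever the control, the reservoir operators obey
\begin{equation}\label{heis}
\hat b_{l\omega}(v)=\hat b_{l\omega}e^{-i\omega v}-i\sqrt J\int_0^ve^{-i\omega(v-x)}\sg_l(x)dx.
\end{equation}
The free field $\hat\xi_l(u)=\int fe^{-i\omega u}\hat b_{l\omega}d\omega$ annihilates $\Psi_0$. Substituting Eq.~\eqref{heis} gives $\hat G\Psi_0=\hat K_t\Psi_0+\Xi$, with
\begin{equation}\label{K}
\hat K_t=\sum_l\int_0^t\!\!\int_0^t\kappa(u-v)\sg_l^\dag(u)\sg_l(v)\,du\,dv,\qquad\Xi=\sum_l\int_0^t\hat\xi_l^\dag(u)\sg_l(u)\Psi_0\,du.
\end{equation}
Here $\kappa(x)=-i\mu(x)$ for $x>0$ and $\kappa(-x)=\kappa(x)^*$. Equivalently, $\kappa(x)=\kappa_0(x)+\int\beta e^{-i\omega x}d\omega$, where $\kappa_0(x)=-\frac i2\mathrm{sgn}(x)\nu'(x)$ satisfies $\int\kappa_0e^{i\omega x}dx=\Delta'(\omega)$. With $\tilde\sigma_l(\omega)=\int_0^te^{i\omega u}\sg_l(u)du$, Plancherel's theorem gives
\begin{equation}\label{planch}
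\hat K_t=\sum_l\int\frac{d\omega}{2\pi}k(\omega)\tilde\sigma_l^\dag\tilde\sigma_l,\qquad0\leq\sum_l\int\frac{d\omega}{2\pi}\tilde\sigma_l^\dag\tilde\sigma_l=\sum_l\int_0^t\sg_l^\dag(u)\sg_l(u)du\leq Nt.
\end{equation}
The spectrum of $\hat K_t$ thus lies in an interval of length $Nt\osc k$. Equation~\eqref{K} also gives $\|\hat K_t\|\leq2Nt\mu_0$. These two facts yield the first term of Eq.~\eqref{master}.

To bound $\Xi$, we commute $\hat\xi$ through $\hat\xi^\dag$, as in the isometry for Skorokhod integrals~\cite{Nualart}:
\begin{equation}\label{iso}
\|\Xi\|^2=\sum_l\int|f|^2\|\tilde\sigma_l\Psi_0\|^2d\omega+\sum_{l,j}\int_0^t\!\!\int_0^t\big\langle\hat\xi_j(v)\sg_l(u)\Psi_0\big|\hat\xi_l(u)\sg_j(v)\Psi_0\big\rangle du\,dv.
\end{equation}
By Eq.~\eqref{planch}, the first term is at most $2\pi Nt\sup|f|^2$. For the second, note that $\hat b_{l\omega}(v)$ commutes with $\sg_j(v)$. Multiplying Eq.~\eqref{heis} by $fe^{-i\omega(u-v)}$ and integrating over $\omega$ therefore gives
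\begin{equation}\label{comm}
[\hat\xi_l(u),\sg_j(v)]=i\int_0^v\mu(u-x)[\sg_l(x),\sg_j(v)]dx,
\end{equation}
and likewise with $\sg_j^\dag(v)$. For $u>v$ this implies $\|\hat\xi_l(u)\sg_j(v)\Psi_0\|\leq2\int_{u-v}^t|\mu|dx$. For either order of the times, the same norm is at most $2\int_{-t}^t|\mu|dx\leq2(\|\nu'\|_1+2\mu_0)$, since $\mu(-x)^*=\nu'(x)-\mu(x)$. In each inner product in Eq.~\eqref{iso}, one vector obeys the first estimate and the other obeys the second. The double sum is thus at most
\begin{equation}
8N^2t(\|\nu'\|_1+2\mu_0)\int_0^tdy\int_y^t|\mu(x)|dx=8N^2t(\|\nu'\|_1+2\mu_0)\mu_1.
\end{equation}
Hence $2\|\Xi\|\leq\mathcal R$, and
\begin{equation}\label{master2}
\sqrt{\F_\theta}\leq2\|(\hat K_t-z)\Psi_0\|+\mathcal R
\end{equation}
for every real $z$. This proves Eq.~\eqref{master}.

\emph{Upper bound in Eq.~\eqref{sandwich}.} Let $[D_-,D_+]\ni0$ be the interval defining $D_\theta$. The set where $\Delta'\notin(D_--\varepsilon,D_++\varepsilon)$ is compact and lies in the band. Choose a smooth $0\leq\chi\leq1$ that equals $1$ on this set and has compact support in the band. With $\beta=-\chi\Delta'/2\pi$ we have $k=(1-\chi)\Delta'$, so $\osc k\leq D_\theta+2\varepsilon$. The function $f$ is bounded. The kernel $\kappa$ is integrable, because $\kappa-\kappa_0$ is the convolution of $\kappa_0$ with a Schwartz function. Thus $\mu_0=O(1)$, $\mu_1=o(t)$, and $\mathcal R=o(Nt)$ uniformly in $N$. Since $\varepsilon$ is arbitrary, the bound follows.

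\emph{Equation~\eqref{gapless}.} Let $\chi_M(\omega)=\max(0,1-|\omega|/M)$ and $\kappa_M(x)=\int\chi_M\Delta'e^{-i\omega x}d\omega/2\pi$. By Fej\'er's theorem, $\kappa_M\to\kappa_0$ in $L^1$ as $M\to\infty$. Without a gap we may take $\beta=-\chi_M\Delta'/2\pi$. Then $\kappa=\kappa_0-\kappa_M$, so $\mu_0$ and $\mu_1$ tend to zero at fixed $t$. Meanwhile $|f|^2\leq(\Delta'^2+\pi^2J'^2)/(4\pi^2J)$. Equation~\eqref{master} then reduces to Eq.~\eqref{gapless}.

\emph{Equation~\eqref{logN}.} Over a finite time, band frequencies can imitate gap frequencies at an exponential cost. This is the phenomenon of superoscillation~\cite{Berry}. Fix $M$ with $\|\kappa_0-\kappa_M\|_1\leq\varepsilon$, fix an interval $[\bar\omega,\bar\omega+b]$ in the band, and put $\omega_M=M+|\bar\omega|+b$. For an integer $r$ and $y\in[0,b/r)$, let $\ell_j(E;y)$ be the Lagrange polynomials for the nodes $\varpi_j=\bar\omega+y+jb/r$, $j=0,\dots,r-1$. For $|E|\leq M$, the interpolation remainder formula and the explicit form of $\ell_j$ give
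\begin{equation}
\Big|e^{-iEx}-\sum_j\ell_je^{-i\varpi_jx}\Big|\leq\frac{(\omega_M|x|)^r}{r!},\qquad|\ell_j|\leq\frac{(\omega_Mr/b)^{r-1}}{j!(r-1-j)!}\leq e^r\Big(\frac{2\omega_M}{b}\Big)^{r-1}.
\end{equation}
As $j$ and $y$ vary, the nodes cover $[\bar\omega,\bar\omega+b)$ once. Define $\beta$ there by
\begin{equation}
\beta(\varpi_j)=-\frac rb\int\frac{dE}{2\pi}\chi_M(E)\Delta'(E)\ell_j(E;y),
\end{equation}
and set $\beta=0$ elsewhere. Averaging the remainder over $y$ gives $|\kappa_M(x)+\int\beta e^{-i\omega x}d\omega|\leq\mathrm{const}\,(\omega_M|x|)^r/r!$. Hence $\mu_0\leq\varepsilon+\mathrm{const}\,(\omega_Mt)^{r+1}/(r+1)!$. Take $r=\lceil e^2\omega_Mt\rceil+r_0$, with $r_0$ large and independent of $t$. Then $\mu_0\leq2\varepsilon$ and $\mu_1\leq2\varepsilon t$, while $\sqrt{8\pi}\sup|f|\leq C_1e^{C_2t}$. Equation~\eqref{master} becomes
\begin{equation}
\sqrt{\Fo_\theta}\leq8\Big[\varepsilon+\sqrt{\varepsilon(\|\nu'\|_1+4\varepsilon)}\Big]Nt+C_1e^{C_2t}\sqrt{Nt},
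\end{equation}
which is Eq.~\eqref{logN} after redefining $\varepsilon$.

\section{Exact QFI at finite coupling}\label{appC}
The lower bound in Eq.~\eqref{exact} is Eq.~\eqref{HL}, so we need only the upper bound. Set $\omega_c=1$ and take $\theta=-\eta$, which makes $\Delta'$ positive in the gap. Write $d=d_\eta$. The function $Z\Delta'$ extends continuously to $E\leq0$ and vanishes at $-\infty$. Let $E_*\leq0$ maximize it. Define
\begin{equation}
X=\omega-E_*,\qquad m_j=\int\frac{J\,d\omega}{X^j},\qquad\lambda^2=m_2,\qquad\text{so that}\qquad d=\frac{m_1}{\eta(1+\lambda^2)}.
\end{equation}
We also define
\begin{equation}
p(x)=\int\frac{Je^{-i\omega x}}{X}d\omega,\qquad y(\omega)=i\int_0^\infty p(x)e^{i\omega x}dx,\qquad Q(\omega)=2+\lambda^2-|1+\lambda^2-y(\omega)|^2.
\end{equation}
The proof has two parts. We first show that the conditions
\begin{equation}\label{crit}
\|p\|_1<\infty,\qquad Q\geq0\ \text{ on }\mathbb R,\qquad0\leq\Delta'\leq dQ\ \text{ on }\mathcal G
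\end{equation}
imply $\sqrt{\Fo_\eta}\leq[d+o(1)]Nt$. We then verify them for small $\eta$.

\subsection{The upper bound under conditions \eqref{crit}}
The mode $\hat B_l=-\int d\omega\,\sqrt J\,\hat b_{l\omega}/X$ is the boson cloud of the optimal bound state, and $[\hat B_l,\hat B_l^\dag]=\lambda^2$. We claim that
\begin{equation}\label{opineq}
(2+\lambda^2)\sg_l^\dag\sg_l\leq1+\hat C_l^\dag\hat C_l,\qquad\hat C_l=(1+\lambda^2)\sg_l-\hat B_l.
\end{equation}
The right side minus the left side equals $1$ on $|g,0\rangle$. In the basis $\{|g,j\rangle,|e,j-1\rangle\}$ of Fock states of this mode, it is
\begin{equation}
\begin{pmatrix}1+\lambda^2j&-(1+\lambda^2)\lambda\sqrt j\\-(1+\lambda^2)\lambda\sqrt j&\lambda^2(j+\lambda^2)\end{pmatrix}.
\end{equation}
The trace is positive and the determinant is $\lambda^4(j-1)^2\geq0$, which proves the claim.

By Eq.~\eqref{heis}, $\hat B_l(u)=\hat\zeta_l(u)+i\int_0^up(u-x)\sg_l(x)dx$, where the free field $\hat\zeta_l(u)$ annihilates $\Psi_0$. Put $P(x)=\int_x^\infty|p|$, which tends to zero. Fix $\varepsilon>0$. By Eq.~\eqref{crit}, the set where $\Delta'\notin(-\varepsilon,dQ+\varepsilon)$ is compact and lies in the band. A smooth cutoff as in Appendix~\ref{appB} then gives $-\varepsilon\leq k\leq dQ+\varepsilon$ everywhere, with $\kappa$ integrable and $\mathcal R=o(Nt)$. All the estimates that follow are uniform in $N$ and in the protocol.

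Consider a time block $I=[v,v+T]$. Let $\phi$ be a vector with $\|\phi\|\leq2$ and $\|\hat\zeta_l(u)\phi\|\leq\varepsilon_1$ for all $l$ and all $u\in I$. Let $\phi_l(u)=\sg_l(u)\phi$ on $I$ and zero elsewhere. For $u\in I$,
\begin{equation}
\Big\|\hat C_l(u)\phi-(1+\lambda^2)\phi_l(u)+i\int_v^up(u-x)\phi_l(x)dx\Big\|\leq\varepsilon_1+2P(u-v).
\end{equation}
Take the expectation of Eq.~\eqref{opineq} in $\phi$ at time $u$ and integrate over $I$. On the right, extend the time integral of the terms containing $\phi_l$ to the whole line and apply Plancherel's theorem. This gives
\begin{equation}
\int\frac{d\omega}{2\pi}Q(\omega)\|\tilde\phi_l(\omega)\|^2\leq T\big[\|\phi\|^2+o(1)\big],
\end{equation}
where $o(1)\to0$ as $T\to\infty$ and $\varepsilon_1\to0$. Next, $\langle\phi|\hat K_{v+T}-\hat K_v|\phi\rangle$ equals $\sum_l\int k\|\tilde\phi_l\|^2d\omega/2\pi$ plus the terms connecting $I$ to earlier times. These terms have operator norm at most $2N\int_0^Tdy\int_y^\infty|\kappa|dx=o(NT)$. We can therefore fix $T$ large and $\varepsilon_1$ small such that $\hat Y=\hat K_{v+T}-\hat K_v-NTd/2$ obeys
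\begin{equation}\label{block}
|\langle\phi|\hat Y|\phi\rangle|\leq NT\big[(d/2+\varepsilon)\|\phi\|^2+\varepsilon\big]
\end{equation}
for all such $\phi$. In addition, $\|\hat Y\|=O(NT)$.

We now follow the growth of $\Upsilon_v=(\hat K_v-Nvd/2)\Psi_0$ block by block, in the spirit of the stepwise bounds of Refs.~\cite{WanLasenby,Kurdzialek}. Equation~\eqref{comm}, applied to $\hat\zeta$, bounds the commutator of $\hat\zeta_l(u)$ with $\sg_j(x)$ or $\sg^\dag_j(x)$ by $2P(u-x)$ for $x\leq u$. Thus, for $v\leq u\leq t$,
\begin{equation}
\|\hat\zeta_l(u)\Upsilon_v\|=\|[\hat\zeta_l(u),\hat K_v]\Psi_0\|\leq4N\int_{-\infty}^\infty|\kappa|dx\int_0^tP(x)dx=o(Nt).
\end{equation}
Suppose $\|\Upsilon_v\|\geq\varepsilon Nt$. For large $t$, both vectors $\phi_\pm=\Upsilon_v/\|\Upsilon_v\|\pm\Psi_0$ then satisfy Eq.~\eqref{block}. Since $\|\phi_+\|^2+\|\phi_-\|^2=4$, polarization gives $\mathrm{Re}\langle\Upsilon_v|\hat Y\Psi_0\rangle\leq\|\Upsilon_v\|NT(d+3\varepsilon)/2$. Using $\Upsilon_{v+T}=\Upsilon_v+\hat Y\Psi_0$, we obtain for large $t$
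\begin{equation}
\|\Upsilon_{v+T}\|\leq\|\Upsilon_v\|+\frac{NT(d+3\varepsilon)}{2}+\frac{\|\hat Y\|^2}{2\varepsilon Nt}\leq\|\Upsilon_v\|+NT\Big(\frac d2+2\varepsilon\Big).
\end{equation}
If instead $\|\Upsilon_v\|<\varepsilon Nt$, then $\|\Upsilon_{v+T}\|\leq\varepsilon Nt+O(NT)$. Iteration gives $\|\Upsilon_t\|\leq Nt(d/2+3\varepsilon)+O(NT)$. Equation~\eqref{master2} then yields $\sqrt{\Fo_\eta}\leq[d+6\varepsilon+o(1)]Nt$, with $\varepsilon$ arbitrary.

\subsection{Verification of conditions \eqref{crit}}
Rotating the contour in $p(x)$ to $\omega=(1-i)\xi$, with $\xi>0$, gives $|p(x)|\leq2^{(s+1)/2}\eta\int_0^\infty\xi^se^{-\xi(1+x)}(\xi-E_*)^{-1}d\xi$ for $x\geq0$. Integrating over $x$ and then by parts in $\xi$, we find
\begin{equation}
|y(\omega)|\leq\|p\|_1\leq2^{(s+1)/2}\frac{m_1+m_2}{s}\leq\bar p\equiv2^{(s+1)/2}\frac{\eta\Gamma(s)+\lambda^2}{s}.
\end{equation}
The first two conditions therefore hold if $1+\lambda^2+\bar p\leq\sqrt2$.

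For the third, continuity lets us assume $E<0$. Put $\delta=E_*-E$ and $M_j=\int J\,d\omega/[X^j(\omega-E)]$. Then $y(E)=M_1$ and $m_{j+1}=M_j+\delta M_{j+1}$. In particular, $\eta\Delta'(E)=M_0=m_1-\delta M_1$. Maximality of $E_*$ requires $2m_1m_3=m_2(1+m_2)$ if $E_*<0$. If $E_*=0$, it requires $2m_1m_3\leq m_2(1+m_2)$, and in that case $\delta>0$ and $s>2$. In both cases $\delta(1+\lambda^2)/m_1\geq2\delta m_3/\lambda^2$. Hence
\begin{equation}\label{slack}
Q(E)-\frac{\Delta'(E)}{d}=\frac{1+\lambda^2}{m_1}\delta M_1-2\delta M_2-\delta^2M_2^2\geq\delta^2M_2^2\Big(\frac{2V}{\lambda^2}-1\Big),\qquad V\equiv\frac{M_1M_3}{M_2^2}-1.
\end{equation}

It remains to bound $V$ from below, uniformly in $E$. Assume $|E_*|\leq1$, and let $\langle\cdot\rangle$ denote the average with the density $J/[M_2X^2(\omega-E)]$. Then $\langle(X-\langle X\rangle)^2/X\rangle=\langle X\rangle V$. Integration by parts gives
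\begin{equation}
\langle\omega\,\partial_\omega h\rangle=-\langle hS\rangle,\qquad S=1+s-\omega-\frac{2\omega}{X}-\frac{\omega}{\omega-E},
\end{equation}
for the following test functions $h$. The choice $h=1$ gives $\langle S\rangle=0$. The choice $h=\omega$ gives $\langle\omega S\rangle=-\langle\omega\rangle$, and hence $\langle\omega^2\rangle\leq(s+2)\langle\omega\rangle$. The choice $h=XS$ gives
\begin{equation}
\langle XS^2\rangle=\langle\omega\rangle+\Big\langle\omega X\Big[1+\frac{2|E_*|}{X^2}+\frac{|E|}{(\omega-E)^2}\Big]\Big\rangle\leq(s+6)\langle\omega\rangle+\frac{\langle X\rangle}{4}.
\end{equation}
By the Cauchy-Schwarz inequality, $\langle\omega\rangle^2=\langle(X-\langle X\rangle)S\rangle^2\leq\langle X\rangle V\langle XS^2\rangle$. With $r=\langle\omega\rangle/\langle X\rangle$, this reads $V\geq r^2/[(s+6)r+1/4]$. Moreover, $\langle S\rangle=0$ and Jensen's inequality give $s\leq\langle\omega\rangle+2r$. If $r\leq1/2$, then $\langle X\rangle\leq2|E_*|\leq2$, and so $s\leq4r$. Consequently
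\begin{equation}
V\geq V_s\equiv\frac{r_s^2}{(s+6)r_s+1/4},\qquad r_s=\min\Big\{\frac12,\frac s4\Big\}.
\end{equation}

All the conditions \eqref{crit} thus hold if
\begin{equation}\label{suff}
|E_*|\leq1,\qquad\lambda^2\leq2V_s,\qquad1+\lambda^2+\bar p\leq\sqrt2.
\end{equation}
The ratio $d/D_\eta$ is the product of $(1+\lambda^2)^{-1}$ and $\Delta(E_*)/\Delta(0)$, each of which is at most one. Since this ratio tends to one as $\eta\to0$, both $\lambda^2$ and $E_*$ tend to zero. Equation~\eqref{suff} therefore holds for all sufficiently small $\eta$, which proves Eq.~\eqref{exact}.

For $s=1$ we have $V_s=1/32$. If $\eta\leq0.01$, Eq.~\eqref{s1} at $x=0.002$ gives $d/D_\eta>0.944>16/17$. Hence $\lambda^2<1/16$ and $\bar p<0.15$. Also $|E_*|<1$, because $\Delta(-1)/\Delta(0)<1/2$. Equation~\eqref{suff} is satisfied, so $\eta_0(1)\geq0.01$.
\end{widetext}

\begin{thebibliography}{99}
\bibitem{Degen} C. L. Degen, F. Reinhard, and P. Cappellaro, Rev. Mod. Phys. \textbf{89}, 035002 (2017).
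\bibitem{GLM} V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. Lett. \textbf{96}, 010401 (2006).
\bibitem{DCS} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X \textbf{7}, 041009 (2017).
\bibitem{Zhou} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. \textbf{9}, 78 (2018).
\bibitem{Mann} Z. Mann, N. Cao, R. Laflamme, and S. Zhou, Quantum error corrected non-Markovian metrology, arXiv:2503.07745.
\bibitem{Shravan} S. Shravan and T. G. Thurtell, Heisenberg-limited metrology in the presence of non-Markovian noise with finite control rates, arXiv:2607.12913.
\bibitem{Kurdzialek} S. Kurdzia{\l}ek, F. Albarelli, and R. Demkowicz-Dobrza\'nski, Universal bounds for quantum metrology in the presence of correlated noise, arXiv:2410.01881.
\bibitem{Das} A. Das and R. Demkowicz-Dobrza\'nski, Quantum metrology in the presence of correlated noise via Markovian embedding, arXiv:2509.19685.
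\bibitem{Benedetti} C. Benedetti, F. Salari Sehdaran, M. H. Zandi, and M. G. A. Paris, Phys. Rev. A \textbf{97}, 012126 (2018).
\bibitem{Tamascelli} D. Tamascelli, C. Benedetti, H.-P. Breuer, and M. G. A. Paris, New J. Phys. \textbf{22}, 083027 (2020).
\bibitem{WPBA} W. Wu, Z. Peng, S.-Y. Bai, and J.-H. An, Threshold for a discrete-variable sensor of quantum reservoirs, arXiv:2102.00609.
\bibitem{WBA} W. Wu, S.-Y. Bai, and J.-H. An, Non-Markovian sensing of a quantum reservoir, Phys. Rev. A \textbf{103}, L010601 (2021).
\bibitem{Sha} Y.-D. Sha and W. Wu, Continuous-variable quantum sensing of a dissipative reservoir, arXiv:2203.12834.
\bibitem{BaiAn} S.-Y. Bai and J.-H. An, Floquet engineering to overcome no-go theorem of noisy quantum metrology, Phys. Rev. Lett. \textbf{131}, 050801 (2023).
\bibitem{SPL} P. Sekatski and M. Perarnau-Llobet, Optimal nonequilibrium thermometry in Markovian environments, arXiv:2107.04425.
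\bibitem{BC} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{FI} A. Fujiwara and H. Imai, J. Phys. A \textbf{41}, 255304 (2008).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
\bibitem{Vasilev} G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. \textbf{12}, 063024 (2010).
\bibitem{Shen} H. Z. Shen, M. Qin, and X. X. Yi, Single-photon storing in coupled non-Markovian atom-cavity system, arXiv:1402.2624.
\bibitem{Bollinger} J. J. Bollinger, W. M. Itano, D. J. Wineland, and D. J. Heinzen, Phys. Rev. A \textbf{54}, R4649 (1996).
\bibitem{LiuHouck} Y. Liu and A. A. Houck, Nat. Phys. \textbf{13}, 48 (2017).
\bibitem{Krinner} L. Krinner, M. Stewart, A. Pazmi\~no, J. Kwon, and D. Schneble, Nature \textbf{559}, 589 (2018).
\bibitem{Facchi} P. Facchi and S. Pascazio, Phys. Rev. Lett. \textbf{89}, 080401 (2002).
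\bibitem{Leibfried} D. Leibfried \emph{et al.}, Nature \textbf{422}, 412 (2003).
\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed. (Springer, Berlin, 2006).
\bibitem{Berry} M. V. Berry, Faster than Fourier, in \emph{Quantum Coherence and Reality}, edited by J. S. Anandan and J. L. Safko (World Scientific, Singapore, 1994).
\bibitem{WanLasenby} K. Wan and R. Lasenby, Phys. Rev. Research \textbf{4}, 033092 (2022).
\end{thebibliography}

\end{document}
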